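\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\title{Drawing outerplanar graphs with two or three edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertices of every outerplanar graph can be placed at distinct points of
the plane so that its edges have at most two different lengths. This is best
possible, and answers a question of Alon and Feldheim, who used three lengths.
If in addition no vertex may lie in the interior of an edge, then three
lengths are enough. The previous bound, due to Bakhajian and Feldheim, was
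thirteen. The second result is proved by expanding the positions of the
vertices, and their complex conjugates, as formal Laurent series.
\end{abstract}

\section{Introduction}

A \emph{degenerate drawing} of a graph is an injective map from its vertices
to the plane, each edge being represented by the open segment between the
images of its ends. It is a \emph{drawing} if none of these segments contains
the image of a vertex. Edges may cross in both cases. The least number of
distinct edge-lengths in a drawing of $G$ is the \emph{distance-number} of
$G$. Minimizing over degenerate drawings gives the \emph{degenerate
distance-number}.

A finite graph is \emph{outerplanar} if it has a crossing-free embedding in
the plane with every vertex on the outer face. Alon and Feldheim \cite{AF}
proved that such graphs have degenerate distance-number at most $3$, and asked
whether the true maximum is $2$ (Problem~3 in the 2012 arXiv version). We show
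that it is.

\begin{thm}\label{thm:two}
Let $a,b>0$, with $b/a$ transcendental. Then every outerplanar graph has a
degenerate drawing in which each edge has length $a$ or $b$.
\end{thm}

One length is not enough. Indeed, join a vertex to all the vertices of a
seven-vertex path. If all edges have the same length, then the seven
neighbours of this vertex occupy corners of one regular hexagon, so two of
them coincide.

Our second result is that three lengths suffice even when no vertex is allowed
to lie on an edge.

\begin{thm}\label{thm:three}
Let $a,b,c$ be the side lengths of a non-degenerate triangle, with $b/a$ and
$c/a$ algebraically independent over $\Q$. Then every outerplanar graph has a
drawing in which each edge has length $a$, $b$ or $c$. In particular,
outerplanar graphs have distance-number at most $3$.
\end{thm}

The hypotheses hold for almost every pair and almost every triangle,
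respectively. Thus the lengths can be fixed in advance, and can be arbitrarily
close to each other. We do not determine whether two lengths suffice for
drawings. Throughout, the plane is identified with $\C$.

\section{Background and Motivation}

Both parameters are due to Carmi, Dujmovi\'c, Morin and Wood \cite{CDMW}. For
the complete graph, finding the degenerate distance-number is the distinct
distances problem of Erd\H{o}s \cite{Erd}; see Guth and Katz \cite{GK}. It is
shown in \cite{CDMW} that $n$-vertex graphs of bounded degree and bounded
treewidth have distance-number $O(\log n)$, while graphs of treewidth two may
need polynomially many lengths. The same paper asks whether a constant number
of lengths suffices for outerplanar graphs.

For degenerate drawings this was answered in \cite{AF}. There a universal
outerplanar graph is covered by rhombi of two shapes, so that the position of
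each vertex is a polynomial in two unit complex numbers. Bakhajian and
Feldheim \cite{BF} used twelve shapes of rhombi to obtain drawings with $13$
lengths. To our knowledge, $3$ and $13$ were the best bounds known.

The proof of Theorem~\ref{thm:two} uses the rhombi and the polynomial
positions of \cite{AF}. The new point is that a strip of congruent rhombi can
leave an edge in either of two opposite directions, and that alternating
between them makes a second shape unnecessary.

Theorem~\ref{thm:three} needs a different construction, based on fans. As in
\cite{BF}, we express collinearity as an identity between a difference of
positions and its complex conjugate. We then examine this identity in a field
of formal series. Such fields have been used before to study graphs with
prescribed edge-lengths, for instance in \cite{CGG}. Our fans are arranged so
that, outside a few local configurations, one side of the identity has an even
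leading coefficient while the other has leading coefficient $\pm1$.

\section{Preliminaries}

{\bf The graph $T^*$.} Start with a single edge, the \emph{root}. In each
round, for every edge created in the previous round, add a new vertex adjacent
to both its ends. This vertex is the \emph{apex} of the edge, and the two new
edges are its \emph{children}. Following \cite{AF}, we denote the resulting
infinite graph by $T^*$. Any edge, together with its descendants, forms a copy
of $T^*$.

Every outerplanar graph is a subgraph of a triangulated polygon. A
triangulated polygon embeds in $T^*$ with any chosen boundary edge as the
root: map the third vertex of the triangle on that edge to the apex of the
root, and apply induction to the two remaining parts. It therefore suffices to
prove the following two statements.

\begin{propos}\label{prop:two}
For $a,b$ as in Theorem~\ref{thm:two}, there is a degenerate drawing of $T^*$
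with edge-lengths $a$ and $b$.
\end{propos}

\begin{propos}\label{prop:three}
For $a,b,c$ as in Theorem~\ref{thm:three}, there is a drawing of $T^*$ with
edge-lengths $a$, $b$ and $c$.
\end{propos}

{\bf Covering $T^*$ by strips.} A \emph{strip} is an infinite sequence of
edges, each a child of the one before. Its first term is its \emph{base}. The
apexes of its terms are its \emph{new vertices}, and the children of its terms
which are not themselves terms are its \emph{sides}.

Choose a strip based on the root, and give it \emph{level} $0$. On every side
of a strip of level $k$ choose a strip based on that side, and give it level
$k+1$. The level of a base, or of a new vertex, is that of its strip. The two
ends of the root have level $-1$. Induction on the rounds gives the following.

\begin{obs}\label{obs:cover}
However the strips are chosen, every edge is a term of exactly one of them,
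and every vertex other than the ends of the root is new in exactly one of
them. The ends of a base of level $k$ have levels less than $k$.
\end{obs}

{\bf Ladders and fans.} We use two kinds of strips. The \emph{ladder} on an
ordered edge $u_0v_0$ is the strip
$$u_0v_0,\ u_1v_0,\ u_1v_1,\ u_2v_1,\ u_2v_2,\ \dots,$$
whose sides are $u_nu_{n+1}$ and $v_nv_{n+1}$ for $n\ge0$. The \emph{fan} on
an edge directed from $v$ to $z$ is the strip
$$vz,\ vw_0,\ vw_1,\ vw_2,\ \dots.$$
We call $v$ its \emph{centre}, $z$ its \emph{head}, the new vertices
$w_0,w_1,\dots$ its \emph{tips}, and the edges $vw_n$, $n\ge0$, its
\emph{spokes}. Its sides are the \emph{link} $zw_0$ and the \emph{rims}
$w_nw_{n+1}$, $n\ge0$.

\medskip
{\bf Laurent series.} A non-zero element of the field $\R((t))$ of formal
Laurent series can be written as
$$f=\gamma t^k(1+\rho t+\cdots),\qquad \gamma\ne0.$$
We put $\ord f=k$, $\lc f=\gamma$ and $r(f)=\rho$. Note that
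$r(fg)=r(f)+r(g)$ and $r(-f)=r(f)$. The symbol $O(t^k)$ stands for an element
of $t^k\R[[t]]$, and $f\sim g$ means $f/g=1+O(t)$.

\section{Two Distances Suffice for Degenerate Drawings}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We may assume that $b<a=1$. Choose $x\in\C$ with $|x|=1$ and $|1-x|=b$. Since
$b^2=2-x-x^{-1}$, the number $x$ is transcendental, so we may treat elements
of $\Z[x]$ as polynomials.

We cover $T^*$ by ladders and define a map $\varphi$ level by level,
maintaining two properties:
\begin{itemize}
\item the vertices of level less than $k$ are mapped to distinct elements of
$\Z[x]$ of degree at most $k$;
\item the images of the ends of every base of level $k$ differ by $\pm x^k$.
\end{itemize}
For $k=0$, map the ends of the root to $0$ and $1$.

Given a base of level $k$, name its ends $u_0,v_0$ so that the coefficient of
$x^k$ is even in $\varphi(u_0)$ and odd in $\varphi(v_0)$. Put
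$e=\varphi(v_0)-\varphi(u_0)=\pm x^k$, take the ladder on $u_0v_0$, and set
$$\varphi(u_n)=\varphi(u_0)+nxe,\qquad \varphi(v_n)=\varphi(v_0)+nxe.$$
The edges $u_nv_n$ have length $1$, and the edges $u_{n+1}v_n$ have length
$|e-xe|=b$. The sides have vectors $\pm x^{k+1}$, so they have length $1$ and
the second property holds for $k+1$.

A vertex of level $k$ has image $\varphi(q)+nxe$, where $q$ is an end of the
base of its ladder and $n\ge1$. This polynomial has degree exactly $k+1$, so
it differs from all earlier images. Its leading term determines $n$ and $e$.
Its other terms determine $\varphi(q)$, and hence $q$. The other end of the
base is also determined: its image is $\varphi(q)+e$ if the coefficient of
$x^k$ in $\varphi(q)$ is even, and $\varphi(q)-e$ otherwise. Thus the image
determines the ladder and the vertex in it. This gives the first property for
$k+1$, and completes the proof.
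\end{proof}

\section{Three Distances Suffice for Drawings}

We now turn to Proposition~\ref{prop:three}. Section~\ref{subs:def} defines a
map $\psi$ from the vertices of $T^*$ to $\C$. Section~\ref{subs:image}
computes the leading terms of the positions and of their conjugates, and shows
that $\psi$ is injective. Section~\ref{subs:edges} shows that vertices avoid
edges, and Section~\ref{subs:end} completes the proof.

\subsection{The definition of $\psi$}\label{subs:def}

The hypothesis on $a,b,c$ is invariant under permutations and scaling, so
assume that $b<a=1<c$. The numbers $B=b^2$ and $C=c^2$ are algebraically
independent. Consider the three quadratic equations
\begin{equation}\label{eq:quad}
X^2-(2-B)X+1=0,\qquad LY^2+(1-L-C)Y+C=0\quad(L\in\{B,C\}).
\end{equation}
Their discriminants are $B(B-4)$, $(1-B-C)^2-4BC$ and $1-4C$. All three are
negative, the second by the triangle inequalities. Hence the two roots of each
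equation are complex conjugates. Let $K\subset\C$ be the field generated over
$\Q(B,C)$ by the six roots. It is closed under complex conjugation.

Embed $\Q(B,C)$ in $\R((t))$ by
\begin{equation}\label{eq:BC}
B\mapsto-\frac{t^2}{1+t},\qquad C\mapsto t+\pi t^3.
\end{equation}
These two series are algebraically independent over $\Q$, because $t$ and
$\pi$ are, and both are algebraic over the field that the series generate.
This is the only role of the term $\pi t^3$.

Under \eqref{eq:BC}, the first equation in \eqref{eq:quad} has the root $1+t$.
Each of the other two reduces to $Y=0$ modulo $t$, so by Hensel's lemma it has
a root in $t\R[[t]]$. All three therefore split in $\R((t))$, and the
embedding extends to $K$. Fix such an extension, and let $x,y_B,y_C\in K$ be
the roots that correspond to the series just described. From
$y_L=-(C+Ly_L^2)/(1-L-C)$ we obtain
\begin{equation}\label{eq:series}
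x=1+t,\qquad y_B=-t-t^2+O(t^3),\qquad y_C=-t-2t^2+O(t^3).
\end{equation}
The sums and products of the roots in \eqref{eq:quad} give
\begin{equation}\label{eq:norms}
|x|=1,\qquad |x-1|^2=B,\qquad |y_L|^2=C/L,\qquad |1-y_L|^2=1/L.
\end{equation}

From now on an element $f\in K$ is both a complex number and a series. The
symbols $\bar f$ and $|f|$ refer to the complex number, while $\ord$, $\lc$,
$r$, $O$ and $\sim$ refer to the series. Conjugation does not act term by term
on series. We shall compute conjugates from the identity $\bar f=|f|^2/f$.

We cover $T^*$ by fans. Direct the root arbitrarily, and map its tail to $0$
and its head to $1/(1-y_B)$, so that it has length $b$. Suppose that a base,
directed from $v$ to $z$, has been placed, and that its vector
$e=\psi(z)-\psi(v)$ satisfies $|e|^2=L\in\{B,C\}$. Take the fan on this base,
and set
\begin{equation}\label{eq:psi}
\psi(w_n)=\psi(v)+s_n,\qquad s_n=(1-y_L)\,x^ne\qquad(n\ge0).
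\end{equation}
Writing $w_{-1}=z$, direct every side $w_{n-1}w_n$, $n\ge0$, \emph{from its
end of odd index to its end of even index}. By \eqref{eq:norms} we have the
following, so the construction can be continued on every side.

\begin{obs}\label{obs:lengths}
Spokes have length $1$, rims have length $b$, and links have length $c$.
\end{obs}

In formulas we shall write $p$ in place of $\psi(p)$.

\subsection{The image of $\psi$}\label{subs:image}

In a fan with head $z$ and base vector $e$, we have $s_n\sim e$ and
\begin{equation}\label{eq:sides}
w_0-z=-y_Le,\qquad w_n-w_{n-1}=t(1-y_L)x^{n-1}e\quad(n\ge1).
\end{equation}
By \eqref{eq:series}, each of the vectors in \eqref{eq:sides} is $\sim te$.
Hence
\begin{equation}\label{eq:tips}
w_n-z\sim(n+1)te\qquad(n\ge0),
\end{equation}
and by induction every base of level $k$ has vector $\sim\pm t^k$.

Call the head of a base of level $k$ a \emph{$k$-head}. Call a connected
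component of the graph formed by the bases of level $k$ a \emph{$k$-path}.

\begin{obs}\label{obs:paths}
Every $k$-path is a path whose edges alternate in direction. It can be
traversed so that every step has vector $\sim t^k$.
\end{obs}
\begin{proof}
The only $0$-path is the root. Assume the statement for $k$, and let $z$ be a
$k$-head. Then $z$ is the head of one or two fans of level $k$. If there are
two, their base vectors are $\sim t^k$ and $\sim-t^k$. By \eqref{eq:sides},
the sides of these fans form a path of the required kind, in which $z$ is a
tail. Different $k$-heads give vertex-disjoint paths, and every base of level
$k+1$ lies on one of them.
\end{proof}

We call $z$ the \emph{origin} of the $(k+1)$-path in this proof. The links on
that path are exactly its edges at the origin.

\begin{lem}\label{lem:diff}
Let $k\ge0$, and let $p,q$ be distinct vertices of levels less than $k$.
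\begin{enumerate}
\item[(i)] $p-q\ne0$ and $\ord(p-q)\le k$. In particular, $\psi$ is injective.
\item[(ii)] If $\ord(p-q)=k$, then $p$ and $q$ lie on a common $k$-path, and
are $|\lc(p-q)|$ steps apart on it.
\item[(iii)] If $p$ and $q$ are $k$-heads, then $\lc(p-q)$ is an even integer.
\end{enumerate}
\end{lem}
\begin{proof}
For $k=0$ the two vertices are the ends of the root, and the claims are clear.
Assume them for $k$, and let $p,q$ be distinct vertices of levels at most $k$.
Let $p'$ be the head of the fan in which $p$ is new if $p$ has level $k$, and
let $p'=p$ otherwise. Define $q'$ in the same way. Then $p',q'$ have levels
less than $k$, and by \eqref{eq:tips},
$$p-q=p'-q'+O(t^{k+1}).$$

If $p'$ and $q'$ are distinct, then $p-q\sim p'-q'$ has order at most $k$.
This gives (i) for $k+1$, and (ii) is vacuous. If $p,q$ are $(k+1)$-heads,
then they are tips of level $k$. So $p',q'$ are $k$-heads, and (iii) follows
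by induction.

If $p'$ and $q'$ are the same vertex, then $p$ and $q$ lie on the $(k+1)$-path
with this origin. By Observation~\ref{obs:paths}, $p-q\sim\pm jt^{k+1}$, where
$j\ge1$ is the number of steps between them. This number is even when both are
$(k+1)$-heads.
\end{proof}

The head of a fan of level $l\ge1$ is a tip of level $l-1$. Applying
\eqref{eq:tips} repeatedly, we get the following.

\begin{obs}\label{obs:deep}
For every vertex $p$ of level at least $k\ge0$ there is a $k$-head $z'$ with
$p=z'+O(t^{k+1})$.
\end{obs}

The conjugate of a position, on the other hand, is governed by the last fan
used to reach it.

\begin{lem}\label{lem:conj}
Let $k\ge0$. If $p$ has level less than $k$, then $\bar p=O(t^{1-k})$. If $p$
is a tip of a fan of level $k$ with base vector $e$, then
$\bar p\sim1/e\sim\pm t^{-k}$.
\end{lem}
\begin{proof}
The conjugates of the ends of the root are $0$ and $B(1-y_B)=O(t^2)$, which
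gives the first claim for $k=0$. Suppose that the first claim holds for $k$,
and let $p=v+s_n$ be a tip of level $k$. Since $|s_n|=1$, we have
$\bar p=\bar v+1/s_n\sim1/e$. This proves the second claim for $k$, and with
it the first claim for $k+1$.
\end{proof}

\subsection{Showing that vertices avoid edges}\label{subs:edges}

Leading terms will exclude all incidences except for two configurations, in
both of which the edge is a rim. We treat these first.

\begin{lem}\label{lem:rim}
Let $F$ be a fan of level $k$ with centre $v$ and head $z$. Let
$q_0=v,\ q_1=z,\ q_2,\dots,q_j$ be consecutive vertices of a $k$-path. Suppose
that either
\begin{itemize}
\item $j=2$ and $p=q_2$, or
\item $j=4$ and $p$ is a tip of the fan with centre $q_4$ and head $q_3$.
\end{itemize}
Then $p$ does not lie on the line through any rim of $F$.
\end{lem}
\begin{proof}
Note that $k\ge1$, since the $0$-path has only one edge. Let $e$ be the base
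vector of $F$, and suppose that $p$ lies on the line through $w_n=v+s_n$ and
$w_{n+1}=v+s_{n+1}$. Since $|s_n|=|s_{n+1}|=1$, this means that
\begin{equation}\label{eq:line}
(p-v)+s_ns_{n+1}(\bar p-\bar v)=s_n+s_{n+1}.
\end{equation}
Define the additive map $\Lambda(f)=(f+s_ns_{n+1}\bar f)/e$ on $K$. Then
\eqref{eq:line} says that $\Lambda(p-v)=\Lambda(s_n)$. By \eqref{eq:series}
and \eqref{eq:psi},
$$s_ns_{n+1}=e^2\bigl(1+(2n+3)t+O(t^2)\bigr).$$
If $|f|=1$ and $f\sim e$, then $\bar f=1/f$, and the two contributions of
$r(f/e)$ to $\Lambda(f)$ cancel. Thus $\Lambda(f)=2+(2n+3)t+O(t^2)$. This
applies to $f=s_n$ and, when $j=4$, also to $f=q_4-p$. In both cases we get
$$\Lambda(q_j-v)=\tfrac j2\bigl(2+(2n+3)t\bigr)+O(t^2).$$

Now put $e_i=q_i-q_{i-1}$ and $r_i=r(e_i)-r(e_1)$. We have $e_i\sim e=e_1$ and
$\bar e_i=|e_i|^2/e_i$. By \eqref{eq:BC}, $\Lambda(e_i)$ equals
$1+r_it+O(t^2)$ if $q_{i-1}q_i$ is a rim, and $1+(r_i+1)t+O(t^2)$ if it is a
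link. Let $N$ be the number of links among these $j$ edges. Summing over $i$
and comparing coefficients of $t$, we obtain
\begin{equation}\label{eq:second}
N+\sum_{i=1}^jr_i=\tfrac j2(2n+3)\ge\tfrac{3j}2.
\end{equation}

To bound the left side, consider any fan, with base vector $h$. Put $\delta=1$
if its base is a link, and $\delta=0$ otherwise. By \eqref{eq:series} and
\eqref{eq:sides}, the values of $r$ on its successive sides, starting with the
link, exceed $r(h)$ by
\begin{equation}\label{eq:list}
1+\delta,\ 1,\ 2,\ 3,\ \dots.
\end{equation}
Two bases of the same level with a common head are consecutive sides of one
fan. Hence
\begin{itemize}
\item[$(*)$] at most one of two such bases is a link, and their values of $r$
differ by at most $1$.
\end{itemize}
If $j=2$, then by $(*)$ the left side of \eqref{eq:second} is at most $2$, a
contradiction.

So let $j=4$, and suppose first that $N>0$. Then the origin of the $k$-path is
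one of the $q_i$. Being a tail, it is $q_0$, $q_2$ or $q_4$. From
\eqref{eq:list} we get the following table, in which
$r(e_1),\dots,r(e_4)$ are listed up to a common additive constant.
$$
\begin{array}{c|c|c|c}
\text{origin}&r(e_1),\dots,r(e_4)&N&N+\sum r_i\\ \hline
q_0&1+\delta,\ 1,\ 2,\ 3&1&4-3\delta\\
q_4&3,\ 2,\ 1,\ 1+\delta&1&\delta-4\\
q_2&1,\ 1+\delta,\ \Delta+1+\delta',\ \Delta+1&2&2+2\Delta+\delta+\delta'
\end{array}
$$
In the last row, $\delta$ and $\delta'$ belong to the two fans of level $k-1$
with head $q_2$, and $\Delta$ is the difference between the values of $r$ on
their bases. By $(*)$, $\delta+\delta'\le1$ and $\Delta\le1$. Every entry in
the last column is therefore at most $5$, contrary to \eqref{eq:second}.

Finally, suppose that $j=4$ and $N=0$. The four edges are then consecutive
rims of one fan, so $e_i=\xi^{i-1}e$ for some $\xi\in\{x,x^{-1}\}$. Put
$m=1-y_B$ and $H=1+\xi+\xi^2+\xi^3\ne0$. By \eqref{eq:psi}, $s_n=mx^ne$, and
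$p-v=(H-mx^l)e$ for some integer $l$. Using $\bar e=B/e$ and
$\overline{me}=1/(me)$, we can rewrite \eqref{eq:line} as
$$H-\bigl(x^l+x^{2n+1-l}+x^n+x^{n+1}\bigr)m+B\bar Hx^{2n+1}m^2=0.$$
The coefficients lie in $\Q(x)$ and the constant term is non-zero, so $m$ is
algebraic over $\Q(x)$. By \eqref{eq:quad}, so is
$C=-(By_B^2+(1-B)y_B)/m$. Since $B\in\Q(x)$, this contradicts the algebraic
independence of $B$ and $C$.
\end{proof}

\begin{propos}\label{prop:avoid}
Under $\psi$, no vertex lies in the interior of a spoke, a link or a rim.
\end{propos}
\begin{proof}
Let $F$ be a fan of level $k$ with centre $v$, head $z$ and base vector $e$.
Suppose that a vertex $p$ lies in the interior of a spoke, the link or a rim
of $F$. Let $d$ be the vector of this edge, and let $u$ be an end of it which
is a tip of $F$. Since $(p-u)/d$ is real,
\begin{equation}\label{eq:collinear}
p-u=\varepsilon\,(\bar p-\bar u),\qquad
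\text{where }\ \varepsilon=\frac{d}{\bar d}=\frac{d^2}{|d|^2}.
\end{equation}
By \eqref{eq:BC}, \eqref{eq:sides} and Observation~\ref{obs:lengths},
$$\varepsilon\sim e^2\ \text{ for a spoke},\qquad
\varepsilon\sim te^2\ \text{ for the link},\qquad
\varepsilon\sim-e^2\ \text{ for a rim}.$$
Recall also that $u-v\sim e$, that $u=z+O(t^{k+1})$ and that $\bar u\sim1/e$.

\medskip
\emph{Case 1: $p$ has level $l>k$.} By Lemma~\ref{lem:conj},
$\bar p-\bar u\sim\pm t^{-l}$. So \eqref{eq:collinear} gives
$p-u\sim\pm t^i$ with $i\le2k+1-l\le k$. By Observation~\ref{obs:deep}, there
is a $k$-head $z'$ with $p=z'+O(t^{k+1})$. Then $z'-z\sim\pm t^i$,
contradicting Lemma~\ref{lem:diff}(iii).

\medskip
\emph{Case 2: $p$ has level less than $k$.} By Lemma~\ref{lem:conj},
$\bar p-\bar u\sim-1/e$, so $p-u\sim-\varepsilon/e$.

For a spoke this gives $p-v=O(t^{k+1})$, and for the link it gives
$p-z=O(t^{k+1})$. By Lemma~\ref{lem:diff}(i), $p$ is then an end of the edge,
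a contradiction.

For a rim it gives $p-v\sim2e$. By Lemma~\ref{lem:diff}(ii) and
Observation~\ref{obs:paths}, the vertices $v,z,p$ are consecutive on a
$k$-path. This contradicts Lemma~\ref{lem:rim} with $j=2$.

\medskip
In the remaining cases $p$ is a tip of a fan $F'$ of level $k$. Denote its
centre, head and base vector by $v'$, $z'$ and $e'$. Then $e'\sim\pm e$.

\medskip
\emph{Case 3: $e'\sim e$.} Here $\bar p-\bar u=O(t^{1-k})$.

For the link we get $p-u=O(t^{k+2})$. Then $p=u$ by Lemma~\ref{lem:diff}(i),
applied with $k+1$, a contradiction.

For a spoke or a rim we get $p-u=O(t^{k+1})$. Hence $v'-v=O(t^{k+1})$, and
$v'=v$ by Lemma~\ref{lem:diff}(i). So $|p-v|=1$. But the interiors of the
spokes and rims of $F$ lie in the open unit disc around $v$.

\medskip
\emph{Case 4: $e'\sim-e$.} Here $\bar p-\bar u\sim-2/e$, so
$p-u\sim-2\varepsilon/e$. Moreover,
$$v'-v=(v'-p)+(p-u)+(u-v)=(p-u)+2e+O(t^{k+1}).$$

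For a spoke, $p-u\sim-2e$. Thus $v'=v$ and $|p-v|=1$, which is impossible as
in Case~3.

For the link, $p-u\sim-2te$ and $u-z\sim te$, so $p-z\sim te'$. Then
$z'-z=O(t^{k+1})$, whence $z'=z$. By \eqref{eq:tips}, $p$ is the first tip of
$F'$. Hence $|p-z|=c$, whereas the interior points of the link of $F$ are at
distance less than $c$ from $z$.

For a rim, $p-u\sim2e$, so $v'-v\sim4e$ and $z'-v\sim3e$. By
Lemma~\ref{lem:diff}(ii) and Observation~\ref{obs:paths}, the vertices $z'$
and $v'$ lie three and four steps from $v$ on its $k$-path, in the direction
of $z$. This contradicts Lemma~\ref{lem:rim} with $j=4$.
\end{proof}

\subsection{Completing the proof}\label{subs:end}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
The map $\psi$ is injective by Lemma~\ref{lem:diff}(i). By
Observation~\ref{obs:cover}, every edge other than the root is a spoke, a link
or a rim. Such an edge has length $1$, $b$ or $c$ by
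Observation~\ref{obs:lengths}, and its interior contains no vertex by
Proposition~\ref{prop:avoid}. A child of the root and its descendants form a
copy of $T^*$ which does not contain the root edge. The restriction of $\psi$
to this copy is the required drawing.
\end{proof}

\subsection{Open problems}

The largest degenerate distance-number of an outerplanar graph is now known to
be $2$. For the distance-number two values remain possible.

\begin{problem}
Is the largest distance-number of an outerplanar graph $2$ or $3$?
\end{problem}

One cannot simply put $c=b$ in our proof. It relies on the link and the rims
of a fan having the same order in $t$, which requires $\ord B=2\ord C>0$.

The theorem of \cite{AF} holds for almost every triple of lengths, while our
drawings contain a triangle with sides $a$, $b$ and $c$.

\begin{problem}
Does Theorem~\ref{thm:three} remain true when $a,b,c$ violate the triangle
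inequality?
\end{problem}

\end{document}
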